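\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\textsf{NP}}

\title{An Almost Optimal Approximation Algorithm\\ for the Tree Spanner of a Weighted Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{optimal tree spanner} of a positively weighted $n$-vertex graph $G$ is a spanning
tree of minimum \emph{stretch factor}, i.e., one that minimizes the largest ratio between a
distance in the tree and the same distance in $G$. On unweighted graphs the problem has an
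$O(\log n)$-approximation. On weighted graphs, instead, no ratio asymptotically better than
the $n-1$ of a minimum spanning tree was known, while the hardness results stopped at a
factor of $2$. We close this gap up to a factor of $n^{o(1)}$. We give a deterministic
polynomial-time $n^{1/2+o(1)}$-approximation algorithm for arbitrary weighted graphs, and we
prove that, for every $\eps>0$, an approximation within $n^{1/2-\eps}$ is \np-hard, even with
only two distinct edge weights. The algorithm also applies to the minimum dilation tree of any
metric space, and it improves on the $\widetilde O(n^{14/15})$ ratio recently obtained for
points in the Euclidean plane.

\medskip\noindent
\textbf{Keywords:} Tree spanner, Approximation algorithm, Hardness of approximation.
\end{abstract}

\section{Introduction}

The problem of finding a spanning tree that preserves the distances of a graph as well as
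possible has been studied for more than thirty years. Let $G=(V,E,w)$ be a connected
undirected graph with $n$ vertices and positive edge weights. The \emph{stretch factor} of a
spanning tree $T$ is the maximum of $d_T(x,y)/d_G(x,y)$ over all pairs of distinct vertices.
We denote by $\sigma^*$ the smallest stretch factor of a spanning tree of $G$, and we call a
tree attaining it an \emph{optimal tree spanner}, or a \emph{minimum max-stretch spanning
tree}.

The practical motivation comes from networks that are operated on a tree, where the stretch
factor bounds the overhead paid by every single communication. The arrow directory protocol is
a classical example~\cite{DH98}. The difficulty of the problem has also shaped the way in
which failures are handled: since a good tree spanner is hard to recompute, a failing tree
edge is replaced by a \emph{best swap edge}, and efficient algorithms have been designed to
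find all such edges~\cite{DGW10,BCGLP17,BP18}. These algorithms take the tree as given.

How good a tree one can obtain in the first place has remained unclear. As Bil\`o, Colella,
Gual\`a, Leucci, and Proietti point out~\cite{BCGLP17}, on weighted graphs the problem has no
known $o(n)$-approximation, and the known lower bound is a factor of $2$. To see why weights
matter, notice that if an edge of weight $\omega$ is left out of a tree of stretch $\sigma$,
then the tree must join its endvertices by a path of weight at most $\sigma\omega$. A long
path of light edges can thus be forced into the tree, even though $G$ has a much shorter path
of heavier edges between its ends. Distances in $G$ are then a poor guide to distances in a
good tree, and the error can build up from one scale of weights to the next.

\subsection{Our result}

In this paper, we show that the approximation threshold of the problem is $\sqrt n$, up to
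subpolynomial factors. More precisely, we present a deterministic polynomial-time algorithm
that returns a spanning tree of stretch factor at most
\[
  \sqrt n\cdot 2^{O(\log^{3/4}n)}\cdot\sigma^*
\]
on every weighted graph (Theorem~\ref{thm:upper}). We then prove that a ratio of
$n^{1/2-\eps}$ is \np-hard for every $\eps>0$, and that a ratio of $o(\sqrt{n/\log n})$ would
refute the Exponential Time Hypothesis (Theorem~\ref{thm:lower}).

The lower bound is a short reduction, and most of the paper is devoted to the algorithm. Given
an upper bound $t$ on $\sigma^*$, it relies on the following ingredients:
\begin{itemize}
\item A family of well-separated \emph{regions}, grown around large connected sets of light
edges. There are only $O(\sqrt n/t)$ regions over all the scales. Once they are contracted,
the edges of weight at most $\omega$ fit into disjoint sets of diameter $O(t\sqrt n\,\omega)$.
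\item A \emph{parity argument}, which pays for the contracted regions. Each region contains a
subtree of an optimal tree spanner, and a closed walk crosses every cut of that tree an even
number of times. Hence, the distance that a closed walk must travel inside the regions can be
charged to the rest of the walk. We choose the edge lengths so that this charging loses a
constant factor, rather than a factor of $t$.
\item A \emph{top-down construction}, which opens the regions one scale at a time. At each
scale it faces a graph with a tree decomposition into bags of small diameter, where the
technique for unweighted graphs applies.
\end{itemize}

\subsection{Related work}

Cai and Corneil~\cite{CC95} proved that deciding whether $\sigma^*\le t$ is \np-complete for
every fixed $t>1$ on weighted graphs, and for every fixed $t\ge4$ on unweighted graphs. An
approximation within $2-\eps$ is \np-hard~\cite{Gal01,LW08}. For unweighted graphs, Emek and
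Peleg~\cite{EP08} gave an $O(\log n)$-approximation. Dragan and K\"ohler~\cite{DK14} obtained
the same ratio by repeatedly contracting a ball that is a balanced separator. Our
Lemma~\ref{lem:tree} is a weighted variant of their argument.

Concerning weighted instances, the positive results we know of are for the \emph{minimum
dilation tree}, namely the case in which $G$ is the complete graph of a metric space.
B\u{a}doiu, Indyk, and Sidiropoulos~\cite{BIS07} find a tree of stretch
$(\sigma^*\log n)^{O(\sqrt{\log\Delta})}$, where $\Delta$ is the ratio between the largest and
the smallest distance. Very recently, de Berg, Conradi, Kramer, Nusser, and
Wong~\cite{BCKNW26} gave an $O(n^{14/15}\log^3n)$-approximation for points in the Euclidean
plane, the first sublinear ratio in that setting. Both papers work through a geometric
sequence of scales, and so do we. The idea of grouping edges by weight, and of neglecting the
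scales far below the current one, goes back at least to Alon, Karp, Peleg, and
West~\cite{AKPW95}. Our bound does not depend on $\Delta$, and it needs neither geometry nor
the freedom to join arbitrary pairs of vertices.

Finally, we need to coarsen a partition so that close vertices end up in parts that are a few
hops apart. This kind of guarantee is that of the \emph{shortcut partitions} of Chang et
al.~\cite{CCLMST23}. Coarsenings with related and stronger guarantees were developed by Busch
et al.~\cite{BDRRS12,BCFHHR23} for universal Steiner trees. For the sake of completeness, we
prove the version we use (Lemma~\ref{lem:coarsen}) by region growing in the style of Awerbuch
and Peleg~\cite{AP90}.

\subsection{Preliminary definitions}

We assume that $n\ge4$ and that weights are rational numbers given in binary. Logarithms are
in base $2$. For a spanning tree $T$, we denote by $T[x,y]$ its path between $x$ and $y$, and
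by $\sigma_G(T)$ its stretch factor. Besides $w$, we will use other non-negative length
functions $\ell$ on the edges. We then speak of $\ell$-length and $\ell$-distance, and we
write $\ell(W)$ for the total length of a walk or of a set of edges $W$. The symbol $d_G$
always refers to $w$. The \emph{diameter} of a set of vertices is always measured in the
subgraph that the set induces.

A \emph{tree decomposition} of a graph is a tree whose nodes are sets of vertices, called
\emph{bags}, such that every vertex and every edge lies in some bag, and the bags containing
any given vertex form a subtree. Its \emph{length} is the largest distance, in the whole
graph, between two vertices of a common bag. It is well known that some bag has the property
that its removal leaves components with at most half of the vertices each. Moreover, if we
contract a connected set of vertices, in the graph and in all the bags, then we obtain a tree
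decomposition of the contracted graph, of no greater length.

\begin{proposition}\label{prop:basic}
The following hold.
\begin{enumerate}
\item[(i)] $\sigma_G(T)=\max_{(x,y)\in E}d_T(x,y)/w(x,y)$ for every spanning tree $T$.
\item[(ii)] A minimum spanning tree (MST) has stretch factor at most $n-1$.
\item[(iii)] For every $D>0$, a path of length $d$ can be cut into at most $2d/D+1$ pieces,
each of which is a single edge or has length at most $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), use $d_G(x,y)\le w(x,y)$ in one direction, and sum along a shortest path in the
other. For (ii), no edge on the MST path between the endvertices of an edge $f$ is heavier
than $f$. For (iii), cut off maximal pieces greedily: any two consecutive pieces have total
length greater than $D$.
\end{proof}

\section{High-level description of the algorithm}

Our solution (see Algorithm~\ref{alg:main}) tries every power of two $t\le\sqrt n$ as an upper
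bound on $\sigma^*$. If $\sigma^*$ is larger than all of them, then an MST is already good
enough. In the analysis we fix $t$ with $\sigma^*\le t\le\sqrt n$, together with an optimal
tree spanner $T^*$, so that $d_{T^*}\le t\,d_G$. The algorithm has no access to $T^*$.

We will use two general tools, whose proofs are postponed to Appendices~\ref{app:coarsen}
and~\ref{app:tree}.

\begin{lemma}\label{lem:coarsen}
There is an integer $\alpha=2^{O(\sqrt{\log n})}$ with the following property. Let $\Gamma$ be
a graph with at most $n$ vertices and non-negative edge lengths, let $D>0$, and let $\U$ be a
partition of its vertices into sets of diameter at most $D$. In polynomial time, we can
partition the vertices into \emph{parts}, each a union of sets of $\U$, so that:
\begin{enumerate}
\item[(i)] every part has diameter at most $\alpha D$;
\item[(ii)] if $d_\Gamma(x,y)\le D$, then, once every part is contracted, the images of $x$
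and $y$ are joined by a walk of at most $\alpha$ edges, each of length at most $D$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tree}
There is a polynomial-time algorithm that, given $\Lambda>0$ and a connected multigraph
$\Gamma$ with at most $n$ vertices and edge lengths in $[0,\Lambda]$, either fails or returns
a spanning tree $F$. If $\Gamma$ has a tree decomposition of length at most $\Lambda$, then
the algorithm does not fail, and
$d_F(x,y)\le(4\log n+5)\,(2d_\Gamma(x,y)+\Lambda)$ for all $x,y$.
\end{lemma}

We set $s=t\lceil\sqrt n\,\rceil$ and $\beta=2^{\lceil\log^{3/4}n\rceil}$, and for every
\emph{level} $i\ge0$ we define
\[
  \omega_i=\omega_0\beta^i,\qquad r_i=t^2\omega_i,\qquad D_i=22\,s\,\omega_i,\qquad
  R_i=\alpha D_i .
\]
Here $\omega_0$ is chosen so that $R_0$ is half of the smallest edge weight. We let $h$ be the
first level such that no edge is heavier than $\omega_h$. Notice that $h$ is polynomial in the
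size of the input. Since $t\le\sqrt n$, we have $t^2\le s$, and so $22r_i\le D_i\le R_i$.

For a given $t$, the algorithm works in two stages. The first one (Section~\ref{sec:regions})
scans the levels bottom-up and selects no tree edge. It computes the regions, a new length
function $\ell$, and nested partitions $\U_0,\dots,\U_h$ of $V$ into \emph{units}. Every edge
of weight at most $\omega_i$ lies inside a unit of $\U_i$, and such a unit has diameter at
most $D_i$ once the regions are contracted. The value of $s$ balances two contributions to
this diameter: about $s\omega_i$ for a connected set of fewer than $s$ vertices, and about
$t^2\omega_i$ for each of the $O(n/s)$ regions.

The second stage (Section~\ref{sec:build}) goes top-down. It splits a union of units of $\U_j$
into unions of units of $\U_{j-1}$, connects them by a tree, and recurses on each of them.
Every level lengthens the tree paths by a factor of $2^{O(\sqrt{\log n})}$, but only
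$O(\log^{1/4}n)$ levels are relevant for any given edge.

\begin{algorithm}[t]
\caption{TreeSpanner($G$)}\label{alg:main}
$T\gets$ an MST of $G$\;
\ForEach{power of two $t$ with $1\le t\le\sqrt n$}{
  compute $\ell$, the regions, and $\U_0,\dots,\U_h$ by \texttt{FindRegions}\;
  $T'\gets$ \texttt{BuildTree}$(V,h)$\;
  \lIf{no failure occurred and $\sigma_G(T')<\sigma_G(T)$}{$T\gets T'$}
}
\Return $T$\;
\end{algorithm}

\section{Computing the regions and the units}\label{sec:regions}

Procedure \texttt{FindRegions} works in $h$ phases. It maintains a family of sets of vertices,
the regions, and a length function $\ell$. Initially $\ell=t\cdot w$, and the only way in
which a length can change is by being \emph{shortened} to $w(e)$. The following notions refer
to the current regions and lengths.

\begin{definition}[Groups and Free Components]
During phase $i$, an edge is \emph{light} if its weight is at most $\omega_i$. A vertex is
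\emph{covered} if its $\ell$-distance from some region is at most $3r_i$, and it is
\emph{free} otherwise. A \emph{link} is an edge $e$ between two covered vertices with
$\ell(e)\le3r_i$. A \emph{group} is a connected component of the graph formed by the covered
vertices and the links. A \emph{free component} is a connected component of the graph formed
by the free vertices and the light edges between them.
\end{definition}

\begin{definition}[Region]
The \emph{region} of level $i$ with \emph{core} $Y$ is the set
$Q=\{v\in V: d_G(v,Y)\le2t\omega_i\}$. Its \emph{inner edges} are the edges of weight at most
$2t\omega_i$ with both endvertices in $Q$.
\end{definition}

\begin{algorithm}[t]
\SetAlgorithmName{Procedure}{procedure}{}
\caption{FindRegions}
$\ell\gets t\cdot w$;\quad $\U_0\gets\{\{v\}:v\in V\}$;\quad start with no regions\;
\For{$i\gets1$ \KwTo $h$}{
  shorten, all at once, the light edges whose endvertices are both free\label{ln:short}\;
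  \While{some free component $Y$ has at least $s$ vertices, or is joined by light edges to two
  distinct groups}{
    create the region of level $i$ with core $Y$, and shorten its inner edges\label{ln:create}\;
  }
  $\U_i\gets$ connected components of the graph on $V$ formed by light edges and links\;
}
\end{algorithm}

Notice that $w\le\ell\le t\cdot w$ at all times, and that $\ell$ never increases. Thus, light
edges, covered vertices, and links remain such for the rest of the execution. In particular,
the cores are pairwise disjoint, and Step~\ref{ln:create} is executed at most $n$ times. A
light edge between two covered vertices is a link. The inner edges of a region are links too,
and they connect the region, since they include the light edges within its core and the
shortest paths to its core.

Unless we are describing the execution, $\ell$ denotes the final length function. For every
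level $j$, we let $\ell_j$ be obtained from $\ell$ by giving length $0$ to the inner edges of
all the regions of level at most $j$. So $\ell_0=\ell$, and $\ell_{j-1}$ differs from $\ell_j$
only on the inner edges of level $j$.

\begin{lemma}\label{lem:moat}
The regions are pairwise disjoint. If a walk $W$ joins a region of level $i$ to a different
region, then $\ell_j(W)\ge r_i$ for every $j$.
\end{lemma}
\begin{proof}
We show that, throughout the execution, any two regions of levels $i'$ and $i''$ are at
$\ell$-distance at least $r_{\max\{i',i''\}}$. Consider an execution of Step~\ref{ln:short} or
of Step~\ref{ln:create} in phase $i$. Call a region \emph{old} if it existed before this step.
Call a vertex \emph{affected} if it is an endvertex of an edge shortened in the step, or if it
belongs to the new region.

Before the step, every affected vertex is at $\ell$-distance greater than $r_i$ from the old
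regions. In Step~\ref{ln:short} this holds because the vertex is free. In Step~\ref{ln:create}
it holds because the vertex is within $\ell$-distance $t\cdot2t\omega_i=2r_i$ of $Y$, whose
vertices are free. Now take any path that starts in an old region. If it has no affected
vertex, then its length does not change. Otherwise, its prefix up to the first affected vertex
keeps its length, which exceeds $r_i$. As all the levels so far are at most $i$, the invariant
is preserved.

Finally, let $W$ start in a region $Q$ of level $i$. Let $z$ be its first vertex in a region
other than $Q$, and let $y$ be its last vertex in $Q$ before $z$. The subwalk from $y$ to $z$
has no inner edge, so its $\ell_j$-length equals its $\ell$-length, which is at least $r_i$.
\end{proof}

\begin{lemma}\label{lem:units}
For every $1\le i\le h$, the partition $\U_{i-1}$ refines $\U_i$. Every edge of weight at most
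$\omega_i$, and every region of level at most $i$, lies inside a unit of $\U_i$. Moreover,
every unit of $\U_i$ has $\ell_i$-diameter at most $D_i$.
\end{lemma}
\begin{proof}
The first two claims follow from the remarks above. For the last one, we start by counting the
regions. A shortest path from a covered vertex to its closest region consists of links, so
every group contains a whole region. Hence, the number of groups can increase only when a
region is created, and then by at most one. If the core of the new region has fewer than $s$
vertices, then it is joined by light edges to two distinct groups. These two groups and the
new region become part of a single group, so the number of groups decreases. It follows that
the cores with fewer than $s$ vertices are no more numerous than the others. Since the cores
are disjoint, there are at most $2n/s$ regions overall.

Consider now a group at the end of phase $i$, and let $k$ be the number of its regions. Assign
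each of its vertices to a closest region, which is reached inside the group within
$\ell$-distance $3r_i$. The regions assigned to the endvertices of a link are within
$\ell$-distance $9r_i$ of each other inside the group, and each region has $\ell_i$-diameter
$0$. Since the group is connected by links, and later phases only decrease $\ell$, its
$\ell_i$-diameter is at most
\[
  6r_i+9r_i(k-1)\le 18\,\frac{t^2n}{s}\,\omega_i\le18\,s\,\omega_i .
\]

At the end of the phase, every free component has fewer than $s$ vertices and is joined by
light edges to at most one group. Its light edges were shortened in Step~\ref{ln:short}.
Therefore, a unit is either a single free component, of diameter at most $s\omega_i$, or a
group together with the free components joined to it. In the latter case, every vertex reaches
the group, inside the unit, within distance $s\omega_i+t\omega_i\le2s\omega_i$. The diameter
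is then at most $22s\omega_i=D_i$.
\end{proof}

\subsection{Traversing the regions}

We now bound what it costs to give back their lengths to the regions of one level. This is
where $T^*$ comes into play.

\begin{definition}[Hull]
The \emph{hull} of a region is the smallest subtree of $T^*$ that contains its core. For a
level $j$ and two vertices $x,y$, we let $\delta_j(x,y)$ be the total weight of the edges of
$T^*[x,y]$ that belong to hulls of regions of level $j$.
\end{definition}

A core $Y$ of level $i$ is connected by edges of weight at most $\omega_i$. Its hull is covered
by the paths of $T^*$ between the endvertices of these edges, and each such path has weight at
most $t\omega_i$. So every vertex $z$ of the hull satisfies $d_G(z,Y)\le t\omega_i$, and the
hull consists of inner edges of the region. In particular, the hulls are pairwise disjoint.
Notice also that $\delta_j$ is the distance in $T^*$ when some of its edges are given length
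$0$. Thus, it satisfies the triangle inequality, and $\delta_j\le t\,d_G$.

\begin{lemma}\label{lem:edge}
Let $j$ be a level.
\begin{enumerate}
\item[(i)] If $e=(x,y)$ is not an inner edge of any region, then $\delta_j(x,y)\le\ell(e)$.
\item[(ii)] If $x$ and $y$ lie in a common region of level $i\ne j$, then
$\delta_j(x,y)\le4r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) is clear if $\ell(e)=t\,w(e)$. Otherwise, $e$ was shortened in Step~\ref{ln:short}
of some phase $i$, and we show that $T^*[x,y]$ meets no hull. Suppose that it contains a
vertex $z$ of the hull of a region $Q$. Since $e$ was light, both $d_G(x,z)$ and $d_G(y,z)$
are at most $t\omega_i$. If $Q$ was created before phase $i$, then $x$ was within
$\ell$-distance $t^2\omega_i=r_i$ of $Q$, so it was not free. Otherwise, $Q$ has level
$i'\ge i$, and both $x$ and $y$ are within distance $t\omega_i+t\omega_{i'}\le2t\omega_{i'}$
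of its core in $G$. Then $e$ is an inner edge of $Q$. Both cases are impossible.

For (ii), let $x'$ and $y'$ be vertices of the core that are closest in $G$ to $x$ and $y$,
respectively. Then $\delta_j(x,x')$ and $\delta_j(y',y)$ are at most
$t\cdot2t\omega_i=2r_i$. Moreover, $\delta_j(x',y')=0$, as $T^*[x',y']$ lies in a hull of
level $i$.
\end{proof}

The next lemma shows that the separation between the regions pays for the error in
Lemma~\ref{lem:edge}(ii), also when the level $i$ is much higher than $j$.

\begin{lemma}\label{lem:segment}
Let $W$ be a walk from $x$ to $y$, where $x$ lies in a region of level $j$, and assume that
$W$ has no inner edge of level $j$. Then $\delta_j(x,y)\le5\,\ell_j(W)$.
\end{lemma}
\begin{proof}
Let $Q_1$ be the first region of level other than $j$ that $W$ meets, and let $x_1$ and $y_1$
be the first and the last vertex of $W$ in $Q_1$. Repeat on the part of $W$ that follows $y_1$
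to obtain $Q_2,x_2,y_2$, and so on, up to $Q_k,x_k,y_k$, where $k\ge0$. Put $y_0=x$ and
$x_{k+1}=y$. For $0\le a\le k$, let $W_a$ be the subwalk from $y_a$ to $x_{a+1}$.

No $W_a$ contains an inner edge, so Lemma~\ref{lem:edge}(i) gives
$\delta_j(y_a,x_{a+1})\le\ell(W_a)=\ell_j(W_a)$. For $a\ge1$, the walk $W_{a-1}$ joins $Q_a$
to a different region. Hence, Lemma~\ref{lem:edge}(ii) and Lemma~\ref{lem:moat} give
$\delta_j(x_a,y_a)\le4\,\ell_j(W_{a-1})$. The claim follows from the triangle inequality.
\end{proof}

\begin{definition}[Tidy Walk]
A walk is \emph{$j$-tidy} if, for every region of level $j$, its vertices in that region
appear consecutively. We call the subwalk that they form a \emph{visit} to the region.
\end{definition}

The key property of the regions is the following one.

\begin{lemma}\label{lem:unfold}
Let $j\ge1$, and let $W$ be a $j$-tidy walk from $u$ to $v$. Each visit of $W$ to a region of
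level $j$ can be replaced by a walk of inner edges of that region, with the same ends, so that
the resulting walk $W'$ satisfies
\[
  \ell_{j-1}(W')\le\delta_j(u,v)+14\,\ell_j(W)+8r_j .
\]
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_k$ be the regions of level $j$ that $W$ visits, in this order. If $k=0$, then
$\ell_{j-1}(W)=\ell_j(W)$ and we are done. Otherwise, let the visit to $Q_a$ go from $p_a$ to
$q_a$, and let $p'_a$ and $q'_a$ be vertices of the core of $Q_a$ that are closest in $G$ to
$p_a$ and $q_a$, respectively. We replace the visit by a shortest path from $p_a$ to $p'_a$,
followed by $T^*[p'_a,q'_a]$, followed by a shortest path from $q'_a$ to $q_a$. These paths
consist of inner edges of $Q_a$, and their total weight is at most
$4t\omega_j+d_{T^*}(p'_a,q'_a)\le4r_j+d_{T^*}(p'_a,q'_a)$.

Removing the visits leaves $k+1$ subwalks of $W$. Each of them has an end in a region of level
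$j$, and has no inner edge of level $j$. Thus, their total $\ell_{j-1}$-length is at most
$\ell_j(W)$. Furthermore, by Lemma~\ref{lem:segment}, the $\delta_j$-distances between their
ends sum to at most $5\,\ell_j(W)$.

Consider now the closed sequence
\[
  u,\ p_1,\ p'_1,\ q'_1,\ q_1,\ p_2,\ p'_2,\ \dots,\ q'_k,\ q_k,\ v,\ u ,
\]
and let $g$ be an edge of $T^*[p'_a,q'_a]$. The sequence moves between the two components of
$T^*-g$ an even number of times. So $g$ also lies on the path of $T^*$ between another pair of
consecutive terms. This pair is not $(p'_b,q'_b)$ for any $b\ne a$, because the hulls are
disjoint. Since $g$ belongs to a hull of level $j$, it is counted in the $\delta_j$-distance
of that pair. The paths $T^*[p'_a,q'_a]$ are disjoint, and each of $\delta_j(p_a,p'_a)$ and
$\delta_j(q'_a,q_a)$ is at most $2r_j$. Therefore,
\[
  \sum_{a=1}^k d_{T^*}(p'_a,q'_a)\le\delta_j(u,v)+5\,\ell_j(W)+4k\,r_j .
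\]
Altogether, $\ell_{j-1}(W')\le\delta_j(u,v)+6\,\ell_j(W)+8k\,r_j$. To conclude, notice that
$(k-1)r_j\le\ell_j(W)$, by Lemma~\ref{lem:moat} applied between consecutive visits.
\end{proof}

\section{Building the tree}\label{sec:build}

\begin{definition}[Cluster]
A \emph{$j$-cluster} is a set $X\subseteq V$ that is a union of units of $\U_j$ and has
$\ell_j$-diameter at most $R_j$. If $j\ge1$, we let $\Gamma_X$ be the graph on $X$ formed by
the edges $e$ of $G[X]$ with $\ell_{j-1}(e)\le R_j$, with lengths $\ell_{j-1}$.
\end{definition}

By Lemma~\ref{lem:units}, $\U_h=\{V\}$ and $V$ is an $h$-cluster. At the other extreme, a
$0$-cluster is a single vertex, since every edge has $\ell_0$-length greater than $R_0$.
Procedure \texttt{BuildTree} receives a $j$-cluster $X$, and computes a spanning tree of
$G[X]$.

\begin{algorithm}[t]
\SetAlgorithmName{Procedure}{procedure}{}
\caption{BuildTree($X,j$)}
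\lIf{$j=0$}{\Return $\emptyset$}
$X_1,\dots,X_k\gets$ the parts given by Lemma~\ref{lem:coarsen} for $\Gamma_X$, the units of
$\U_{j-1}$ inside $X$, and $D=D_{j-1}$\label{ln:coarsen}\;
$\widehat\Gamma_X\gets$ the multigraph obtained from $\Gamma_X$ by contracting every part and
deleting the loops, where each edge $e$ has length $\ell(e)+R_{j-1}$\;
$F_X\gets$ the tree given by Lemma~\ref{lem:tree} for $\widehat\Gamma_X$ and
$\Lambda=120\,\alpha^2R_j$\label{ln:tree}\;
\Return $E(F_X)\cup\bigcup_{a=1}^k$ \texttt{BuildTree}$(X_a,j-1)$\;
\end{algorithm}

Step~\ref{ln:coarsen} is well defined. Indeed, $X$ is a union of units of $\U_{j-1}$, and each
of them has diameter at most $D_{j-1}\le R_j$ in $G$ with lengths $\ell_{j-1}$, and hence also
in $\Gamma_X$. The resulting parts are $(j-1)$-clusters. An edge $e$ between two parts is not
an inner edge of level at most $j-1$, since such edges lie inside units of $\U_{j-1}$. Thus,
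\begin{equation}\label{eq:edge}
  w(e)\le\ell(e)=\ell_{j-1}(e)\le R_j\qquad\text{for every edge $e$ of }\widehat\Gamma_X .
\end{equation}

We will also use the following two remarks on a $j$-cluster $X$ with $j\ge1$. Recall that a
region of level $j$ that meets $X$ is contained in $X$.
\begin{enumerate}
\item[(R1)] Any two vertices of $X$ are joined in $G[X]$ by a $j$-tidy walk of $\ell_j$-length
at most $R_j$. To get one, take a shortest path and the first region of level $j$ that it
meets. Replace the portion between its first and its last vertex in that region by inner
edges, which have $\ell_j$-length $0$, and repeat on the rest of the path.
\item[(R2)] Such a walk lies in $\Gamma_X$, and it still does after its visits are replaced as
in Lemma~\ref{lem:unfold}. Indeed, the inner edges of level $j$ have $\ell_{j-1}$-length at
most $2t\omega_j\le R_j$, and $\ell_{j-1}=\ell_j$ on all the other edges.
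\end{enumerate}
In particular, $\Gamma_X$ is connected. Its diameter can be much larger than $R_j$, but the
next lemma shows that $\Gamma_X$ resembles a tree at that scale.

\begin{lemma}\label{lem:treelike}
If $X$ is a $j$-cluster with $j\ge1$, then $\Gamma_X$ has a tree decomposition of length at
most $23R_j$.
\end{lemma}
\begin{proof}
If $X$ contains no region of level $j$, then $\Gamma_X$ has diameter at most $R_j$, and a
single bag suffices. So assume that $X$ contains such a region. By (R1), (R2), and
Lemma~\ref{lem:unfold}, for all $x,y\in X$ we have
\begin{equation}\label{eq:upper}
  d_{\Gamma_X}(x,y)\le\delta_j(x,y)+14R_j+8r_j\le\delta_j(x,y)+15R_j .
\end{equation}
We claim that $\delta_j(x,y)\le4R_j$ for every edge $e=(x,y)$ of $\Gamma_X$. We distinguish
three cases. If $e$ is not an inner edge, then
$\delta_j(x,y)\le\ell(e)=\ell_{j-1}(e)\le R_j$ by Lemma~\ref{lem:edge}(i). If $e$ is an inner
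edge of level $j$, then $\delta_j(x,y)\le t\,w(e)\le2r_j\le R_j$. Finally, if $e$ is an inner
edge of level $i\ne j$, then $\delta_j(x,y)\le4r_i$ by Lemma~\ref{lem:edge}(ii). In this case,
$x$ is joined to a region of level $j$ by a walk of $\ell_j$-length at most $R_j$, and so
$r_i\le R_j$ by Lemma~\ref{lem:moat}.

We now associate with each vertex $z$ of $T^*$ the bag
$B_z=\{x\in X:\delta_j(x,z)\le4R_j\}$. The bags that contain a vertex $x$ form a subtree of
$T^*$, namely a ball around $x$ with respect to $\delta_j$. By the claim, every edge $(x,y)$ of
$\Gamma_X$ lies in $B_x$. By \eqref{eq:upper}, two vertices of a common bag are at distance at
most $8R_j+15R_j$ in $\Gamma_X$.
\end{proof}

Let $\gamma=130\,\alpha^2(4\log n+5)=2^{O(\sqrt{\log n})}$. For $x\in X$, we denote by
$\hat x$ the vertex of $\widehat\Gamma_X$ that corresponds to the part containing $x$.

\begin{lemma}\label{lem:step}
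If $X$ is a $j$-cluster with $j\ge1$, then Step~\ref{ln:tree} of \texttt{BuildTree}$(X,j)$
does not fail, and $d_{F_X}(\hat x,\hat y)\le\gamma\,(d_{\Gamma_X}(x,y)+R_j)$ for all
$x,y\in X$.
\end{lemma}
\begin{proof}
Let $D=D_{j-1}$ and $d=d_{\Gamma_X}(x,y)$. Cut a shortest path between $x$ and $y$ into at
most $2d/D+1$ pieces, as in Proposition~\ref{prop:basic}(iii). By Lemma~\ref{lem:coarsen}(ii),
the ends of a piece of length at most $D$ have images at distance at most
$\alpha(D+R_{j-1})\le2\alpha^2D$ in $\widehat\Gamma_X$. Any other piece is a single edge, whose
length increases by at most $R_{j-1}=\alpha D$. Hence,
\[
  d_{\widehat\Gamma_X}(\hat x,\hat y)\le d+2\alpha^2D\,(2d/D+1)\le5\alpha^2(d+R_j).
\]
The parts are connected in $\Gamma_X$. So Lemma~\ref{lem:treelike} yields a tree decomposition
of $\widehat\Gamma_X$, of length at most $5\alpha^2\cdot24R_j=\Lambda$. By \eqref{eq:edge}, the
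edges of $\widehat\Gamma_X$ have length at most $2R_j\le\Lambda$. The claim now follows from
Lemma~\ref{lem:tree}.
\end{proof}

Thus, \texttt{BuildTree}$(V,h)$ returns a spanning tree $T$ of $G$. For every $j$, the
$j$-clusters on which the procedure is invoked partition $V$, and each of them induces a
subtree of $T$. In the next proof, the word cluster refers only to these sets.

\begin{lemma}\label{lem:stretch}
If $\sigma^*\le t\le\sqrt n$, then $\sigma_G(T)\le t\sqrt n\cdot2^{O(\log^{3/4}n)}$.
\end{lemma}
\begin{proof}
Let $f=(u,v)\in E$, let $i\ge1$ be such that $\omega_{i-1}<w(f)\le\omega_i$, and let
$\pi=T[u,v]$. For $0\le j\le i$, let $k_j$ be the number of $j$-clusters that $\pi$ meets, and
let $E_j$ be the set of the edges of $\pi$ between distinct $j$-clusters. Define
\[
  L_j=R_i+k_jR_j+\ell(E_j).
\]
By Lemma~\ref{lem:units}, $u$ and $v$ lie in a common $i$-cluster, so $L_i=2R_i$. We claim that
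$L_{j-1}\le18\gamma L_j$ for every $1\le j\le i$.

Let $X_1,\dots,X_{k_j}$ be the $j$-clusters that $\pi$ meets. The path $\pi$ enters each $X_a$
only once, say at $x_a$, and it leaves $X_a$ at $y_a$. Replace the portion of $\pi$ from $x_a$
to $y_a$ by a walk as in (R1). Every region of level $j$ lies in a single $j$-cluster, so we
obtain a $j$-tidy walk $W$ from $u$ to $v$, with $\ell_j(W)\le k_jR_j+\ell(E_j)\le L_j$.
Moreover, $\delta_j(u,v)\le t\,w(f)\le R_i\le L_j$, and $8r_j\le R_j\le L_j$. We apply
Lemma~\ref{lem:unfold} to the whole of $W$. By (R2), the portion of $W'$ inside $X_a$ is a walk
from $x_a$ to $y_a$ in $\Gamma_{X_a}$. Therefore,
\[
  \sum_{a=1}^{k_j}d_{\Gamma_{X_a}}(x_a,y_a)\le\ell_{j-1}(W')\le16L_j .
\]
Inside $X_a$, the path $\pi$ goes through the $(j-1)$-clusters along the path of $F_{X_a}$ from
$\hat x_a$ to $\hat y_a$. By the choice of the lengths in $\widehat\Gamma_{X_a}$, these clusters
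and the edges between them contribute exactly $d_{F_{X_a}}(\hat x_a,\hat y_a)+R_{j-1}$ to
$L_{j-1}$. Using Lemma~\ref{lem:step}, we obtain
\[
  L_{j-1}\le R_i+\ell(E_j)+k_jR_{j-1}
  +\gamma\sum_{a=1}^{k_j}\bigl(d_{\Gamma_{X_a}}(x_a,y_a)+R_j\bigr)
  \le L_j+17\gamma L_j ,
\]
which proves the claim.

Let $\kappa=\lceil\log^{1/4}n\rceil$, so that $\beta^\kappa\ge n$, and let
$j=\max\{0,i-\kappa\}$. The edges in $E_j$ have total weight at most
$L_j\le2(18\gamma)^\kappa R_i$. If $j=0$, then $\pi$ has no other edges. Otherwise, each of the
other edges was selected by an invocation of level at most $j$, and so it has weight at most
$R_j$ by \eqref{eq:edge}. These edges have total weight at most $nR_j\le R_i$. In both cases,
\[
  d_T(u,v)\le3(18\gamma)^\kappa R_i\le66\,(18\gamma)^\kappa\alpha\beta s\cdot w(f).
\]
Since $(18\gamma)^\kappa\alpha\beta=2^{O(\log^{3/4}n)}$ and $s\le2t\sqrt n$, the lemma follows
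from Proposition~\ref{prop:basic}(i).
\end{proof}

We are now ready to state our main result.

\begin{theorem}\label{thm:upper}
There is a deterministic polynomial-time algorithm that, given a connected $n$-vertex graph
with positive edge weights, returns a spanning tree of stretch factor at most
$\sqrt n\cdot2^{O(\log^{3/4}n)}\cdot\sigma^*$.
\end{theorem}
\begin{proof}
If $\sigma^*>\sqrt n/2$, then an MST has stretch factor less than $2\sqrt n\,\sigma^*$.
Otherwise, Algorithm~\ref{alg:main} tries a value $t$ with $\sigma^*\le t<2\sigma^*\le\sqrt n$,
and Lemma~\ref{lem:stretch} applies.

Concerning the running time, notice that Lemma~\ref{lem:units} and the connectivity of
$\Gamma_X$ do not depend on the assumption $t\ge\sigma^*$. Hence, every run is well defined,
and a wrong guess can only cause a failure in Step~\ref{ln:tree} of \texttt{BuildTree}, or
produce a poor tree. For each $t$ there are $h$ phases, at most $n$ regions, and at most
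$n(h+1)$ invocations of \texttt{BuildTree}. Each of them takes polynomial time, on numbers with
polynomially many bits.
\end{proof}

By running the algorithm on a complete graph, we obtain the following. Irrational distances
can be rounded within a factor of $2$ beforehand, which affects the ratio only by a constant.

\begin{corollary}
The minimum dilation tree of any $n$-point metric space, and in particular of $n$ points in a
Euclidean space, can be approximated within $n^{1/2+o(1)}$ in polynomial time.
\end{corollary}

\section{A matching lower bound}

We now show that the exponent $1/2$ cannot be improved on weighted graphs. We reduce from the
satisfiability of \emph{monotone} formulas, in which every clause is either \emph{positive}
(it has only unnegated variables) or \emph{negative} (it has only negated ones). A 3-CNF
formula can be made monotone as follows: for each variable $x$, introduce a new variable $x'$,
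replace $\neg x$ by $x'$, and add the clauses $(x\vee x')$ and $(\neg x\vee\neg x')$. This
preserves satisfiability, and the number of clauses grows by a constant factor. The resulting
formula has $N$ clauses and at most $N$ variables.

Given such a formula and an integer $\tau\ge4$, we build a graph $G$ as follows:
\begin{itemize}
\item There are two \emph{anchors} $z^+$ and $z^-$, joined by a path $P$ of $\tau^2+1$ edges of
weight $1$.
\item For each clause, there is a cycle of $\tau^2+1$ edges of weight $1$. It consists of
$\tau^2$ \emph{private} vertices and of the anchor of the clause, which is $z^+$ if the clause
is positive, and $z^-$ if it is negative.
\item For each variable, there is a vertex. It is joined by edges of weight $\tau$ to both
anchors, and to all the private vertices of the clauses in which the variable occurs.
\end{itemize}
The graph $G$ is $2$-edge-connected and has $n=\Theta(N\tau^2)$ vertices.

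\begin{lemma}\label{lem:gap}
If the formula is satisfiable, then $\sigma^*\le2\tau$. Otherwise, $\sigma^*\ge\tau^2$.
\end{lemma}
\begin{proof}
Given a satisfying assignment, take $P$, join the true variables to $z^+$, and join the false
ones to $z^-$. For each clause, choose a variable that satisfies it, and join all the private
vertices of the clause to this variable. In the resulting spanning tree, all the vertices of
the cycle of a clause, including its anchor, are adjacent to the chosen variable. So the edges
of weight $1$ have stretch at most $2\tau$. The endvertices of an edge of weight $\tau$ are at
distance at most $\tau^2+1+3\tau\le2\tau^2$ in the tree. Hence, $\sigma^*\le2\tau$ by
Proposition~\ref{prop:basic}(i).

Conversely, let $T$ be a spanning tree with $\sigma_G(T)<\tau^2$. The internal vertices of $P$
have degree $2$. Thus, if $T$ missed an edge of $P$, then the path of $T$ between its
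endvertices would use all the other $\tau^2$ edges of $P$. So $T$ contains $P$, and deleting
the edges and the internal vertices of $P$ splits $T$ into two subtrees $T^+\ni z^+$ and
$T^-\ni z^-$. An edge of weight $1$ between $T^+$ and $T^-$ would have stretch greater than
$\tau^2$. Therefore, all the vertices of the cycle of a clause lie in the subtree of its
anchor.

Set a variable to true if and only if it lies in $T^+$, and consider any clause. If $T$ had no
edge of weight $\tau$ incident to its private vertices, then $T$ would contain all the edges
of its cycle but one, and the missing edge would have stretch $\tau^2$. Hence, $T$ joins some
private vertex to a variable of the clause. This variable lies in the subtree of the anchor of
the clause, and so it satisfies the clause.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$, it is \np-hard to approximate $\sigma^*$ within a factor of
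$n^{1/2-\eps}$, even on $2$-edge-connected graphs with only two distinct edge weights.
Moreover, under the Exponential Time Hypothesis, no polynomial-time algorithm has
approximation ratio $o(\sqrt{n/\log n})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gap}, any ratio smaller than $\tau/2$ allows us to decide satisfiability.
For the first claim we can assume $\eps<1/2$, and we take $\tau=N^{\lceil1/\eps\rceil}$. The
reduction takes polynomial time and $n=O(\tau^{2+\eps})$. So
$n^{1/2-\eps}=O(\tau^{1-\eps})$, which is smaller than $\tau/2$ for large $N$.

For the second claim, fix any $\eta>0$ and take $\tau=2^{\lceil\eta N\rceil}$. Then
$\sqrt{n/\log n}=O(\tau/\sqrt\eta)$, so a ratio of $o(\sqrt{n/\log n})$ is smaller than
$\tau/2$ for large $N$. We would decide satisfiability in time $n^{O(1)}=2^{O(\eta N)}$, where
the hidden constant does not depend on $\eta$. Under the Exponential Time Hypothesis, 3-SAT
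with $N$ clauses requires time $2^{cN}$ for some constant $c>0$~\cite{IPZ01}. We reach a
contradiction by choosing $\eta$ small enough.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} leave a gap of $2^{O(\log^{3/4}n)}$. Notice also
that our hard instances are not complete graphs, and that their optimal stretch factor is
polynomial in $n$. Thus, they do not exclude better ratios for metric spaces, or for graphs in
which $\sigma^*$ is small.

\appendix

\section{Coarsening a partition}\label{app:coarsen}

Here we prove Lemma~\ref{lem:coarsen}. We call units the sets of $\U$, and we let
$\theta=2^{\lceil\sqrt{\log n}\,\rceil}$. We create the parts one at a time, and we maintain a
multiset of paths, called the \emph{pool}. Each path in the pool avoids the parts created so
far. It also has a \emph{generation} $g\ge0$, and its \emph{mass} is $\theta^g$. Initially, the
pool has one shortest path of generation $0$ for each unordered pair of vertices at distance at
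most $D$, including the single-vertex paths. The total mass is then at most $n^2$.

Let $C$ be a union of units that are not yet assigned to a part. We denote by $\mu(C)$ the
total mass of the paths of the pool that meet $C$, and by $C^+$ the union of $C$ with all the
units met by these paths. As long as there is an unassigned unit, we do the following:
\begin{enumerate}
\item Let $C$ be an unassigned unit. While
$\mu(C^+)>\bigl(1+\frac1{2\theta}\bigr)\mu(C)$, replace $C$ by $C^+$.
\item Make $C^+$ a new part.
\item Remove from the pool every path that meets $C^+$. If such a path has generation $g$,
then insert its maximal prefix and its maximal suffix that avoid $C^+$, when they are nonempty,
as paths of generation $g+1$.
\end{enumerate}

The total mass never increases. Indeed, the paths that meet $C$ are contained in $C^+$, so they
leave nothing behind, and their mass is $\mu(C)$. The other removed paths have mass at most
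$\mu(C)/(2\theta)$, so the inserted paths have mass at most $\mu(C)$. As a consequence, the
pool always has at most $n^2$ paths, and the largest generation $g^*$ that ever occurs
satisfies $g^*\le\log_\theta n^2\le2\sqrt{\log n}$.

The single-vertex path of an unassigned vertex is still in the pool, so $1\le\mu(C)\le n^2$.
Since $(1+\frac1{2\theta})^{2\theta}\ge2$, the loop in the first step has at most
$4\theta\log n$ iterations. In particular, the running time is polynomial. Every vertex of
$C^+$ is within distance $2D$ of $C$ inside $C^+$, through its own unit and then along a path
of the pool. Thus, every part has diameter at most $(16\theta\log n+6)D$.

Finally, we claim that, once the parts are contracted, the ends of any path of generation $g$
are joined by a walk that uses at most $2^{g^*-g+1}-2$ edges of that path. Every path is
eventually removed, and at that time its first and its last vertex in $C^+$ belong to the same
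part. If $g=g^*$, then no prefix or suffix is inserted, and no edge is needed. Otherwise, we
use the walks given by downward induction for the prefix and for the suffix, and the at most
two edges that join them to $C^+$. This gives at most $2(2^{g^*-g}-2)+2$ edges, as claimed.

For $g=0$ we get at most $2^{g^*+1}\le2\theta^2$ edges, each of length at most $D$. The lemma
follows with $\alpha=16\theta\lceil\log n\rceil+2\theta^2+6$. \qed

\section{Spanning a graph with a short tree decomposition}\label{app:tree}

Here we prove Lemma~\ref{lem:tree}, by adapting the ball contraction of Dragan and
K\"ohler~\cite{DK14}. Let $\nu$ be the number of vertices of $\Gamma$. If $\nu\le2$, we return
the empty tree or a shortest edge. Otherwise, we look for a vertex $c$ such that removing the
ball $B$ of radius $\Lambda$ around $c$ leaves components with at most $\nu/2$ vertices each.
If there is no such vertex, we fail. This cannot happen if $\Gamma$ has a tree decomposition of
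length at most $\Lambda$, since we can take any vertex of a bag that is a balanced separator.

Let $B^+$ be the ball of radius $2\Lambda$ around $c$, and let $S$ be a shortest-path tree of
$B^+$ rooted at $c$. Any two vertices of $B^+$ are at distance at most $4\Lambda$ in $S$. For
every component $A$ of $\Gamma-B$ with $A\not\subseteq B^+$, let $\Gamma_A$ be obtained from
$\Gamma$ by contracting all the vertices outside $A\setminus B^+$ into a single vertex $b$. The
contracted set is connected, as it consists of $B^+$ and of components of $\Gamma-B$. So
$\Gamma_A$ inherits a tree decomposition of length at most $\Lambda$. Moreover, every edge of
$\Gamma_A$ incident to $b$ comes from an edge incident to $B^+$. We recursively compute a
spanning tree $F_A$ of each $\Gamma_A$. The edges of $S$ and of all the trees $F_A$ form a
spanning tree $F$ of $\Gamma$, which we return.

Each $\Gamma_A$ has at most $\nu/2+1$ vertices, so the quantity $\nu-2$ is at least halved at
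each recursive call. Hence, we reach the base case after at most $\log\nu+1$ steps. Since the
sets $A$ are disjoint, the running time is polynomial.

Consider two vertices $x,y$ with $d_\Gamma(x,y)\le\Lambda$. If both lie in $B^+$, then
$d_F(x,y)\le4\Lambda$. Otherwise, a shortest path between them avoids $B$, so they lie in a
common component $A$, and their images are at distance at most $\Lambda$ in $\Gamma_A$. The
path $F[x,y]$ is obtained from the path of $F_A$ between these images by expanding $b$, if it
occurs, into a path of $S$. Thus, each step of the recursion adds at most $4\Lambda$, and the
base case contributes at most $\Lambda$. This gives $d_F(x,y)\le(4\log n+5)\Lambda$.

For arbitrary $x$ and $y$, we use Proposition~\ref{prop:basic}(iii) to cut a shortest path
between them into at most $2d_\Gamma(x,y)/\Lambda+1$ pieces. Each piece has length at most
$\Lambda$, since so does every edge. Summing the previous bound over the pieces proves the
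lemma. \qed

\end{document}
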